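# Sample-dependent shifts of the collective excitations of a trapped Bose-Einstein condensate in weak disorder and a two-dimensional optical lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how weak disorder shifts the collective frequencies of an individual trapped Bose-Einstein condensate (BEC) in a two-dimensional (2D) optical lattice at zero temperature. Hydrodynamic theory assigns the same shift to every sample, linear in the disorder strength $\tilde R$. We show that each sample also has a shift of order $\sqrt{\tilde R}$, generated in the surface layer where the Thomas-Fermi approximation fails. Starting from the tight-binding Gross-Pitaevskii equation, we prove an explicit formula for this shift for every hydrodynamic level, with an error bound. We also prove a central limit theorem, with variance proportional to $(\tilde R/N)(\mu/\hbar\omega)^{2/3}$. One law holds along the 3D to 1D crossover, down to a tunneling rate that vanishes in the Thomas-Fermi limit. In an isolated tube the random shift exceeds the hydrodynamic one, and its relative sizes for successive modes are in the ratio $3:5:7:\dots$. An experimental test is suggested.

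## I. Introduction

Collective frequencies are among the most accurately measured properties of a trapped BEC. Stringari [1] obtained them from superfluid hydrodynamics in the Thomas-Fermi (TF) limit. His theory was extended to optical lattices by Krämer *et al.* [2], and to quantum corrections in Refs. [3,4].

Falco, Pelster and Graham [5] added weak, short-range disorder. Hu, Liang and Hu [6] combined it with a 2D lattice and derived the frequency shifts along the 3D to 1D crossover. Both works use ensemble-averaged equations and the local density approximation, so both assume that the frequencies are self-averaging. The thin shell in which that approximation fails is explicitly set aside in Ref. [5]. Later studies refined the sound velocity and the superfluid fraction of the untrapped gas [7-9].

Sample dependence is known for smooth potentials. Lye *et al.* [10] and Modugno [11] derived first-order sum-rule shifts for two modes of an elongated cloud, and evaluated them for many speckle patterns. Albert *et al.* [12] treated the 1D dipole mode in the local density approximation. These results leave the short-range case open. The dipole shift, for example, is the overlap of the potential with the second derivative of the density. For white noise and a TF profile its variance is infinite.

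In this paper we find the missing term for all modes. It takes the form

$$\frac{\delta\omega}{\omega}-\Big\langle\frac{\delta\omega}{\omega}\Big\rangle\simeq\int k_*(x)\,V(x)\,dx ,$$

where $V$ is the potential of the given sample and $k_*$ is an explicit kernel concentrated at the surface of the cloud. This term is of lower order in the disorder than the shift of Refs. [5,6]. Our estimates hold when the disorder and the size of the cloud vary together, including a range in which that shift is the larger one.

Two known ideas enter. The Painlevé description of the surface is due to Dalfovo, Pitaevskii and Stringari [13], and was made rigorous without disorder in Refs. [14,15]. Reducing eigenvalue fluctuations to a linear functional of the potential is familiar for linear random operators [16]. To our knowledge the kernel for general modes, its error bound and the resulting fluctuation law are new.

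Section II defines the model. Section III collects the ingredients that do not involve disorder. Section IV controls the ground state and the modes of a disordered sample. Section V derives the shifts and their statistics. Section VI discusses experiments and the limits of the result.

## II. Hamiltonian for a trapped BEC with weak disorder in a 2D optical lattice

A deep lattice of period $d$ divides the gas into tubes, labeled by $l\in\mathbb Z^2$. The mean-field, tight-binding form of the model of Ref. [6] is

$$H-\mu N=\sum_l\int dz\Big[\frac{\hbar^2}{2m}|\partial_z\psi_l|^2+t\sum_{i=x,y}|\psi_{l+e_i}-\psi_l|^2+(V_{ho}+V_{ran}-\mu)|\psi_l|^2+\frac{\tilde g}{2d^2}|\psi_l|^4\Big].$$

Here $V_{ho}$ is the harmonic trap, $\tilde g=4\pi\hbar^2\tilde a/m$ is the renormalized coupling, and $m^*=\hbar^2/2td^2$ is the effective mass. The parameter $y=2t/\mu$ controls the crossover.

We measure energy in units of $\mu$, time in $1/\omega_z$ and density in $\mu/\tilde g$. The unit of length is $\sqrt{\mu/m}/\omega_z$ along $z$ and $\sqrt{\mu/m^*}/\omega_z$ across the tubes. The equation of motion becomes

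$$i\varepsilon\dot\psi=(T-p+V+|\psi|^2)\psi,\qquad T=-\frac{\varepsilon^2}{2}\Delta,\qquad p=1-\frac12\sum_i\nu_i^2x_i^2, \tag{1}$$

with $\varepsilon=\hbar\omega_z/\mu$, $\nu_z=1$ and $\nu_{x,y}=\sqrt{m/m^*}\,\omega_{x,y}/\omega_z$. We treat two geometries together.

* **The array.** Here $x\in(h\mathbb Z)^2\times\mathbb R$ with $h=\varepsilon/\sqrt y$. Transverse derivatives are finite differences, and transverse integrals are sums with weight $h^2$. The value $h=0$ means the continuum $\mathbb R^3$.
* **An isolated tube** ($t=0$). Here $x\in\mathbb R$ and $h=0$.

The TF cloud is $\mathcal D=\{p>0\}$. We let $\varepsilon\to0$ at fixed $\nu_i$, fix $0<a\le1/2$, and put

$$\delta=\varepsilon^{2/3},\qquad \eta=\delta^a,\qquad \sigma=\delta+|p| .$$

Our standing assumption is

$$h\le\eta\delta,\qquad \|V\|_\infty\le2\eta\delta . \tag{2}$$

The scale $\delta$ is both the thickness of the surface layer and its typical energy. The first condition reads $y\ge\delta^{1-2a}$. It admits every fixed $y>0$, and also allows $y\to0$.

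Constants $c,C>0$ are independent of $\varepsilon$, $h$ and $V$. We write $A\lesssim B$ for $A\le C|\ln\delta|^CB$. Let $Y=\{p\ge-\delta\ln^2\delta\}$. A function is *negligible* outside $Y$ if all its polynomially weighted $L^q$ norms there are smaller than every power of $\delta$. The notation $g=\mathcal O(B)$ means that $|g|\lesssim B$ on $Y$ and that $g$ is negligible outside $Y$. For a number it means $|g|\lesssim B$. We will often use

$$\|\sigma^{-\gamma}\|_{L^q(Y)}\lesssim\delta^{1/q-\gamma}\qquad(\gamma q\ge1).$$

## III. Hydrodynamic modes and surface layer in the absence of disorder

The hydrodynamic modes [1,2] solve

$$-\nabla\cdot(p\nabla f)=\Omega^2f. \tag{3}$$

This operator is symmetric in $L^2(\mathcal D)$ and does not raise the degree of a polynomial. It therefore has a complete set of polynomial eigenfunctions. Its eigenvalues tend to infinity, by min-max comparison with the isotropic spectrum of Ref. [1].

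Fix a level $\Omega>0$ of multiplicity $J$, with a real orthonormal basis $f_1,\dots,f_J$, and define

$$\Theta=\frac1J\sum_{\alpha=1}^Jf_\alpha^2 .$$

We multiply all polynomials by a fixed smooth cutoff equal to one near $\overline{\mathcal D}$.

The surface profile is the Hastings-McLeod solution [17] of

$$Q''+sQ-Q^3=0 .$$

We use the following facts (Ref. [14], Proposition 2.1 and Lemma 2.2).

* $Q$ is positive and increasing.
* As $s\to+\infty$, $Q=s^{1/2}[1+O(s^{-3})]$, and the expansion may be differentiated.
* As $s\to-\infty$, $Q$ has Airy decay.
* $3Q^2-s\ge c(1+|s|)$ for all $s$.

Write $P=Q^2$. Choose a smooth $\beta(x)>0$ that is constant at large $|x|$ and equals $(|\nabla p|^2/2)^{1/3}$ near $\partial\mathcal D$. Set

$$b=\delta\beta,\qquad\Phi(x;\tau)=b^{1/2}Q\Big(\frac{p+\tau}{b}\Big),\qquad|\tau|\le3\eta\delta .$$

Then $\partial_x^k\partial_\tau^j\Phi=\mathcal O(\sigma^{1/2-j-k})$.

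Consider the residual $R=(T-p-\tau+\Phi^2)\Phi$. The equation for $Q$ gives $R=T\Phi+b^3\partial_\tau^2\Phi$. The chain rule and Taylor's formula give

$$\Delta\Phi=|\nabla p|^2\partial_\tau^2\Phi+\mathcal O(\sigma^{-1/2}+h^2\sigma^{-7/2}).$$

Near $\partial\mathcal D$ the leading terms cancel, because $b^3=\varepsilon^2|\nabla p|^2/2$. Elsewhere in $Y$ each of them is $O(\varepsilon^2)$. The same computation applies to the $\tau$ derivatives. Hence

$$\partial_\tau^jR=\mathcal O(\eta^2\delta\,\sigma^{1/2-j})\quad(j=0,1,2),\qquad |R|\lesssim\eta^2\delta\,\Phi\ \text{ on }Y. \tag{4}$$

The last bound uses that each derivative of $Q$ is $\lesssim Q$ on $Y\cap\{p<0\}$.

From now on $\Phi$, $\Phi_1$ and $\Phi_2$ denote the function and its first two $\tau$ derivatives at $\tau=0$. For smooth, compactly supported $f$ one has $[T,f]\Phi_j=\mathcal O(\varepsilon^2\sigma^{-1/2-j})$. Equation (4) then gives

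$$\begin{aligned}(T+3\Phi^2-p)(f\Phi_1)&=f\Phi+\mathcal O(\eta\delta\sigma^{-1/2}),\\ (T+3\Phi^2-p)(f\Phi_2)&=f(2\Phi_1-6\Phi\Phi_1^2)+\mathcal O(\eta\delta\sigma^{-3/2}).\end{aligned} \tag{5}$$

If $f$ solves Eq. (3), differentiating $\Phi^2=bP(s)$ with $s=p/b$ yields the exact continuum identity

$$-\nabla\cdot(\Phi^2\nabla f)=2\Omega^2f\Phi\Phi_1-(P-sP')\,\nabla\cdot(b\nabla f).$$

After division by $\Phi$ the last term is $\mathcal O(\delta^3\sigma^{-5/2})$, since $Q-2sQ'=O(s^{-5/2})$ for large $s$. Finite differences add $\mathcal O(h\sigma^{-3/2})$. Therefore

$$\begin{aligned}-[\Delta,f]\Phi&=2\Omega^2f\Phi_1+\mathcal O(\eta\delta\sigma^{-3/2}),\\ -[\Delta,f^2]\Phi&=4\Omega^2f^2\Phi_1+\mathcal O(\eta\delta\sigma^{-3/2}+\sigma^{1/2}).\end{aligned} \tag{6}$$

The second line follows from the first, because $[\Delta,f^2]\Phi-2f[\Delta,f]\Phi=\mathcal O(\sigma^{1/2})$.

## IV. Dynamics of a BEC with weak disorder in a 2D optical lattice

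In this section $V$ is any potential that satisfies Eq. (2).

### A. Ground state density profile

Let $\phi>0$ be the ground state of Eq. (1), and define

$$L_-=T-p+V+\phi^2,\qquad L_+=L_-+2\phi^2=T+W,\qquad G=L_+^{-1}.$$

Since $L_-\phi=0$, we have

$$\mathcal E(\theta):=\frac{2}{\varepsilon^2}(\phi\theta,L_-\phi\theta)=\sum_i\int\phi\,\phi^{(i)}(\nabla_i\theta)^2 . \tag{7}$$

Here $\phi^{(i)}(x)=\phi(x+he_i)$ in a lattice direction, and $\phi^{(i)}=\phi$ otherwise.

We use the standard comparison principle [18]. A supersolution bounded below by a positive constant lies above $\phi$. A subsolution whose positive part has compact support lies below $\phi$. To see this on the lattice, write the function as $\phi F$, test against $\phi(1-F)_+$ or $\phi(F-1)_+$, and use Eq. (7).

**Lemma 1.** *We have $\phi-\Phi=\mathcal O(\eta\delta\sigma^{-1/2})$. Moreover $\phi^2\le C\sigma$ and $W\ge c\sigma$ everywhere, and $\phi^2\ge c\sigma$ where $p\ge-4\delta$.*

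*Proof.* Consider the two functions $\Phi(\cdot\,;\tau)\pm\delta^{10}$ with $\tau=\pm3\eta\delta$. Inserting them in the stationary equation gives

$$R+(\tau+V)\Phi\pm\delta^{10}(3\Phi^2-p+V)+O(\delta^{20}\Phi+\delta^{30}).$$

On $Y$, the term $(\tau+V)\Phi$ has the sign of $\tau$ and dominates $R$, by Eq. (4). Outside $Y$ both terms are negligible. The third term has the sign of $\tau$ and size at least $c\delta^{10}\sigma$, so it dominates the rest. The two functions therefore enclose $\phi$. Since $|\partial_\tau\Phi|\le C\sigma^{-1/2}$, this proves the estimate on $Y$.

Where $p\le-\delta$ we have $(T+c\delta)\phi\le0$. Comparison with $C\delta^{1/2}\exp[-c'\,\mathrm{dist}(x,\mathcal D)/\delta]$ shows that $\phi$ is negligible outside $Y$. The remaining claims follow from the listed properties of $Q$. ∎

### B. Static response

**Lemma 2.** *For every real $\gamma$ and $1\le q\le\infty$,*

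$$\|\sigma^{\gamma+1}Gg\|_q\le C\|\sigma^\gamma g\|_q . \tag{8}$$

*Proof.* Let $\sigma_M=(M^2\delta^2+p^2)^{1/2}$. Then $|T\sigma_M^\gamma|\le C\delta M^{-2}\sigma_M^\gamma$. For a large fixed $M$, Lemma 1 gives $L_+\sigma_M^\gamma\ge c\sigma^{\gamma+1}$. The kernel of $G$ is positive, so $G\sigma^{\gamma+1}\le C\sigma^\gamma$ for every $\gamma$. This is the case $q=\infty$. The symmetry of $G$ gives $q=1$, and interpolation gives the rest. ∎

By Lemma 1, Eqs. (5) remain true with $L_+$ on the left and with $\phi$ in place of $\Phi$ on the right. Applying Lemma 2 to the first equation gives

$$\|\sigma[G(\phi f)-f\Phi_1]\|_2\lesssim\eta\delta,\qquad\|G(\phi f)-f\Phi_1\|_4\lesssim\eta\delta^{-1/4}. \tag{9}$$

### C. Linearized equations

Linearizing Eq. (1) gives the Bogoliubov equations

$$L_-v=\varepsilon^2\omega^2u,\qquad L_+u=v .$$

Write $v=\phi\theta$, so that $\theta$ is the phase fluctuation. Then $\omega^2$ is an eigenvalue of $\mathcal E$ relative to the form

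$$\mathcal M(\theta)=2(\phi\theta,G\phi\theta).$$

The spectrum is discrete because the trap is confining. We use the norm $\|\theta\|_*^2=\mathcal E(\theta)+\|\phi\theta\|_2^2$. Let $\chi$ be a smooth function of $p/\delta$ that equals one for $p\ge-\delta$ and zero for $p\le-2\delta$.

**Lemma 3.** *Let $\|\theta\|_*\le1$, $w=\phi\theta$ and $w_{out}=(1-\chi)w$. Then*

$$\|w/\sigma\|_2+\|w\|_6+\|\nabla w_{out}\|_2+\delta^{-1}\|w_{out}\|_2\lesssim1 . \tag{10}$$

*For fixed $0<r<1/4$, also $\limsup_{\delta\to0}\int_{p<r}w^2/\sigma\le Cr|\ln r|$.*

*Proof.* On $\{p\ge-4\delta\}$ the weight $\phi^2$ is comparable to $\sigma$, which varies slowly on the scale $h$. Multilinear interpolation therefore turns lattice functions into continuum functions with comparable weighted norms.

Integrate $\nabla\theta$ along rays, from the region $1/4<p<1/2$ out to the surface $p=r$. The Cauchy-Schwarz inequality with weight $\sigma$ gives

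$$\int_{p=r}\theta^2\,dS\le C\ln\frac1{\delta+|r|},\qquad-3\delta\le r\le\tfrac14 . \tag{11}$$

It follows that $\int_{p>-3\delta}\theta^2/\sigma\lesssim1$. As $|\nabla(\chi\Phi)|\lesssim\sigma^{-1/2}$, we obtain $\|\chi\Phi\theta\|_{H^1}\lesssim1$.

For a Lipschitz function $\zeta$, Eq. (7) gives the product rule

$$\mathcal E(\zeta\theta)\le2\|\zeta\|_\infty^2\mathcal E(\theta)+C\|\nabla\zeta\|_\infty^2\int w^2, \tag{12}$$

where the integral runs over the $h$-neighborhood of the support of $\nabla\zeta$. On a lattice bond, one assigns $\nabla\zeta$ to the endpoint with the smaller $|\theta|$.

Equations (11) and (12) give $\mathcal E(\chi\theta)+\mathcal E((1-\chi)\theta)\lesssim1$. On the support of $w_{out}$ the potential in $L_-$ is at least $c\sigma$. Hence

$$\varepsilon^2\|\nabla w_{out}\|_2^2+\int\sigma w_{out}^2\lesssim\varepsilon^2=\delta^3 .$$

These bounds and the embedding $H^1\subset L^6$ prove Eq. (10). The last claim follows by integrating Eq. (11), since $\int w_{out}^2/\sigma\lesssim\delta$. ∎

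**Lemma 4.** *If $f$ solves Eq. (3), then for all $\theta$*

$$|\mathcal E(f,\theta)-\Omega^2\mathcal M(f,\theta)|\lesssim\eta\delta\|\theta\|_* . \tag{13}$$

*Proof.* Take $\|\theta\|_*=1$. By Eq. (10), $|(g,w)|\lesssim\eta\delta$ whenever $\|\sigma g\|_2\lesssim\eta\delta$. This includes every $g=\mathcal O(\eta\delta\sigma^{-3/2})$. Equation (9) therefore gives

$$\mathcal M(f,\theta)=2(f\Phi_1,w)+\mathcal O(\eta\delta).$$

To evaluate $\mathcal E(f,\theta)$, split $\theta$ into $\chi\theta$ and $(1-\chi)\theta$.

In the inner part, replace $\phi\phi^{(i)}$ by $\Phi\Phi^{(i)}$ in Eq. (7). The error is $\lesssim\eta\delta\int|\nabla(\chi\theta)|\lesssim\eta\delta$. What remains is $-([\Delta,f]\Phi,\Phi\chi\theta)$, and $\Phi/\phi-1$ is $\lesssim\eta\delta/\sigma$ on the support of $\chi$.

The outer part equals $-([\Delta,f]\phi,w_{out})$. Replacing $\phi$ by $\Phi$ costs at most $C\|\phi-\Phi\|_2\|w_{out}\|_{H^1}\lesssim\eta\delta$.

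Inserting Eq. (6) in both parts gives $\mathcal E(f,\theta)=2\Omega^2(f\Phi_1,w)+\mathcal O(\eta\delta)$. ∎

**Lemma 5.** *For small $\varepsilon$, every sufficiently small fixed neighborhood of $\Omega^2$ contains exactly $J$ eigenvalues $\omega_\alpha^2$. They and their $\mathcal M$-orthonormal eigenfunctions satisfy*

$$|\omega_\alpha^2-\Omega^2|\lesssim\eta\delta,\qquad\theta_\alpha=\tilde f_\alpha+e_\alpha,\qquad\|e_\alpha\|_*\lesssim\eta\delta . \tag{14}$$

*Here $\tilde f_\alpha$ is a linear combination of $f_1,\dots,f_J$, and the coefficient matrix is orthogonal up to $\mathcal O(\eta)$.*

*Proof.* For smooth $f$ and $f'$, Eq. (9) gives

$$\mathcal M(f,f')=\int ff'P'(p/b)+\mathcal O(\eta\delta)=\int_{\mathcal D}ff'+\mathcal O(\eta). \tag{15}$$

*Compactness.* Take any sequence with $\varepsilon\to0$ and $\|\theta_\varepsilon\|_*$ bounded. By Rellich's theorem a subsequence converges locally in $L^2(\mathcal D)$ to some $\theta$. The last claim of Lemma 3 excludes concentration at the surface. Since $L_+\ge c\sigma$, we have $\mathcal M(\theta_\varepsilon)\le C\int\phi^2\theta_\varepsilon^2/\sigma$.

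Approximating $\theta$ by smooth functions and using Eq. (15), we find that $\mathcal M$ converges to the $L^2(\mathcal D)$ scalar product along such sequences. Likewise $\|\phi\theta_\varepsilon\|_2^2\to\int_{\mathcal D}p\theta^2$. It follows that

$$\|\theta\|_*^2\le C[\mathcal E(\theta)+\mathcal M(\theta)].$$

Otherwise a sequence with $\|\theta_\varepsilon\|_*=1$ and $\mathcal E+\mathcal M\to0$ would have limit zero, and hence $\|\theta_\varepsilon\|_*\to0$.

*At least $J$ eigenvalues.* Expand $f_\alpha=\sum_kc_k\theta_k$ in exact eigenfunctions. Let $f_\alpha^\perp$ be the part with eigenvalues outside the chosen neighborhood. There $|\omega_k^2-\Omega^2|\ge c(1+\omega_k^2)$. Test Eq. (13) with the sum of $\mathrm{sgn}(\omega_k^2-\Omega^2)c_k\theta_k$ over those $k$. This gives

$$\|f_\alpha^\perp\|_*\lesssim\eta\delta . \tag{16}$$

By Eq. (15), the $J$ functions $f_\alpha-f_\alpha^\perp$ are linearly independent.

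*At most $J$ eigenvalues.* Orthonormal eigenfunctions with eigenvalues in the neighborhood have orthonormal limits along a subsequence. Applying Eq. (13) to every other hydrodynamic level shows that these limits are orthogonal to all other modes. They therefore lie in the span of $f_1,\dots,f_J$.

Thus the functions $f_\alpha-f_\alpha^\perp$ span the exact eigenspace. Equations (15) and (16) give the statements about $\theta_\alpha$. Equation (13) with $f=\tilde f_\alpha$ and $\theta=\theta_\alpha$ gives the bound on $\omega_\alpha^2$. ∎

## V. Collective excitations

### A. Frequency shift of a given sample

Define $\bar\omega^2=J^{-1}\sum_\alpha\omega_\alpha^2$. For a simple level, $\bar\omega$ is just the mode frequency.

We keep the atom number at its value for $V=0$. The scaled chemical potential is then $1+\mu_1$, with $|\mu_1|\le\|V\|_\infty$ by comparison. If $\|V\|_\infty\le\eta\delta$, Sec. IV applies to the potential $V-\mu_1$.

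Because $L_+$ is invertible and the $J$ eigenvalues are isolated, $\bar\omega$ depends smoothly on $V$. Define the kernel $k_V$ by $d\ln\bar\omega=\int k_V\,dV$.

**Theorem 1.** *Uniformly for $h\le\eta\delta$ and $\|V\|_\infty\le\eta\delta$,*

$$\|k_V-k_*\|_2\lesssim\eta\,\delta^{-1/2},\qquad k_*(x)=\frac{\Theta(x)}{2b(x)}\,P''\!\Big(\frac{p(x)}{b(x)}\Big). \tag{17}$$

The norm of $k_*$ is of order $\delta^{-1/2}$, so the relative error is $\eta$ up to logarithms.

*Proof.* We first hold the chemical potential fixed. Then $d\phi=-G(\phi\,dV)$, and

$$dL_-=dV+2\phi\,d\phi,\qquad dL_+=dV+6\phi\,d\phi .$$

Apply the Hellmann-Feynman formula to $\varepsilon^2\omega^2=(v,L_-v)/(v,Gv)$, with $(v,Gv)=1/2$. It gives $d\sum_\alpha\omega_\alpha^2=\int\sum_\alpha K_\alpha\,dV$, where for each mode

$$K=\mathcal K(\theta^2)+2\omega^2\,[u^2-6\phi G(\phi u^2)], \tag{18}$$

$$\mathcal KF=\frac2{\varepsilon^2}[\phi^2F-2\phi G(\phi^3F)]=\frac2{\varepsilon^2}\phi GL_-(\phi F).$$

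Each of the nonnegative operators $2\phi^2$, $L_-$ and $T$ is bounded above by $L_+$. This gives $0\le2\phi G\phi\le1$ and, for smooth compactly supported $F$ in the last bound,

$$\|\mathcal KF\|_2\le\frac{2\|\phi^2F\|_2}{\varepsilon^2},\qquad\|\mathcal KF\|_2\le\frac{\mathcal E(F)^{1/2}}{\varepsilon},\qquad\|\phi G[\Delta,F]g\|_2\le\frac{C\|g\|_2}{\varepsilon}. \tag{19}$$

For the last bound, note that $[\Delta,F]$ is of first order, while $\|G(\phi g)\|_{H^1}\le C\varepsilon^{-1}\|g\|_2$. Lemma 2 also gives

$$\|\phi Gg\|_2\le C\|\sigma^{-1/2}g\|_2 . \tag{20}$$

Write $A\approx B$ if $\|A-B\|_2\lesssim\eta\delta^{-1/2}$, and note that $\eta\delta/\varepsilon=\eta\delta^{-1/2}$. Insert $\theta=f+e$ from Eq. (14), where $f$ stands for $\tilde f_\alpha$.

*Step 1: the terms of $\mathcal K(\theta^2)$ that contain $e$.* Equation (12) gives $\mathcal E(fe)\le C\|e\|_*^2$, so $\mathcal K(2fe)\approx0$ by the second bound in Eq. (19).

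Next write $e^2=\min(e^2,1)+(e^2-1)_+$. The first piece has $\mathcal E\le4\mathcal E(e)$ and is handled in the same way.

For the second piece put $w=\phi e$. Where $p\ge-2\delta$ and $|e|>1$, we have $w^4\le Cw^6/\delta$. Where $p<-2\delta$, we use $\int w^4\le\|w_{out}\|_2\|w\|_6^3$. Equation (10) gives

$$\|\phi^2(e^2-1)_+\|_2^2\lesssim\delta^{-1}(\eta\delta)^6+\delta(\eta\delta)^4\lesssim\eta^4\delta^5 .$$

The first bound in Eq. (19) now shows that $\mathcal K(e^2)\approx0$.

*Step 2: the term $\mathcal K(f^2)$.* We have $\|\phi-\Phi\|_2\lesssim\eta\delta$. Equations (19), (6) and (20) give

$$\mathcal K(f^2)=-\phi G[\Delta,f^2]\phi\approx-\phi G[\Delta,f^2]\Phi\approx4\Omega^2\phi G(f^2\Phi_1).$$

The error $\mathcal O(\sigma^{1/2})$ in Eq. (6) contributes $\lesssim1$, which is allowed because $a\le1/2$.

*Step 3: the terms in $u$.* Interpolating in Eq. (10) and using Lemma 2,

$$\|G(\phi e)\|_4\le C\|\phi e/\sigma\|_4\lesssim\delta^{-3/4}\|e\|_* .$$

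Together with Eq. (9), this gives $\|u-f\Phi_1\|_4\lesssim\eta\delta^{-1/4}$. Since $\|\Phi_1\|_4\lesssim\delta^{-1/4}$, we obtain $u^2\approx f^2\Phi_1^2$. The bounded operator $\phi G\phi$ preserves this relation, and $\omega^2$ may be replaced by $\Omega^2$.

*Step 4: collecting terms.* The second of Eqs. (5), together with Eq. (20) and Lemma 1, gives

$$K\approx2\Omega^2\big\{f^2\Phi_1^2+\phi G[f^2(2\Phi_1-6\phi\Phi_1^2)]\big\}\approx2\Omega^2f^2(\Phi_1^2+\Phi\Phi_2)=\frac{\Omega^2f^2}{b}P''(p/b).$$

Summing over $\alpha$ and dividing by $2J\bar\omega^2$ proves Eq. (17) at fixed chemical potential.

*Step 5: fixed atom number.* Put $\kappa=2\phi G\phi$, where $G$ now acts on the function $\phi$. Conservation of atom number requires $d\mu_1=\int\kappa\,dV/\int\kappa$. This replaces $K$ by $K-\kappa\int K/\int\kappa$. Here $\|\kappa\|_2\lesssim1$ and $\int\kappa\to|\mathcal D|$, so it suffices to show that $|\int K|\lesssim\eta\delta^{-1/2}$.

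On the bounded set $Y$ this follows from Step 4, since $\int|k_*|\le C$. Outside $Y$, the only terms of Eq. (18) that are not negligible are $2\varepsilon^{-2}\phi^2e^2$ and $2\omega^2u^2$. Their integrals are $\lesssim1$ by Eqs. (8) and (10). ∎

Equation (17) is our main result. Inside the cloud $P''$ decays as $s^{-4}$, so $k_*$ lives in a layer of thickness $\delta$. The function $P''/b$ is the derivative of the local compressibility with respect to the chemical potential. The disorder therefore acts by changing the compressibility of the surface. In TF theory $P''$ collapses to a delta function, which explains the infinite variance mentioned in Sec. I.

The axial dipole mode provides a check. The sum rule of Refs. [10,11] gives the kernel $\partial_z^2\phi^2/(2\int\phi^2)$. With $\phi^2\simeq bP(p/b)$ and $\int_{\mathcal D}p=\int_{\mathcal D}z^2$, its leading term is Eq. (17) with $\Theta=z^2/\int_{\mathcal D}z^2$.

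### B. Statistics of the frequencies

Divide a fixed box containing $\overline{\mathcal D}$ in its interior into cells $C_j$. The cells have equal volume $|C|$ and diameter at most $\ell$, with $\ell/\delta\to0$. Let

$$V=V_0\sum_j\zeta_j\mathbf 1_{C_j},\qquad\|V\|_\infty\le\eta\delta,\qquad\Gamma=V_0^2|C| .$$

The $\zeta_j$ are independent, identically distributed and bounded, with mean zero and variance one. We assume that their law satisfies a Poincaré inequality, as the uniform law does. The number $\Gamma$ is the strength of the equivalent white noise. Finally, define the universal constant

$$\mathcal I=\int_{-\infty}^\infty P''(s)^2\,ds .$$

**Theorem 2.** *As $\varepsilon\to0$ the following hold.*

*(a) The sample-dependent part of the frequency is given by the kernel $k_*$:*

$$\Big\langle\Big(\ln\bar\omega-\langle\ln\bar\omega\rangle-\int k_*V\Big)^2\Big\rangle\lesssim\eta^2\,\frac\Gamma\delta . \tag{21}$$

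*(b) For any finite set of levels, the variables $(\delta/\Gamma)^{1/2}(\ln\bar\omega-\langle\ln\bar\omega\rangle)$ converge jointly to centered Gaussian variables. For two levels,*

$$\mathrm{Cov}(\ln\bar\omega,\ln\bar\omega')=\frac{\Gamma}{\delta}\left[\frac{\mathcal I}4\oint_{\partial\mathcal D}\frac{\Theta\,\Theta'}{\beta|\nabla p|}\,dS+o(1)\right]. \tag{22}$$

*For a tube, the surface integral is a sum over the two ends.*

*(c) For a simple level, $|\langle\ln\bar\omega\rangle-\ln\bar\omega_{V=0}|\lesssim\eta^2\delta$.*

*Proof.* (a) Put $F=\ln\bar\omega-\int k_*V$. Then $\partial F/\partial\zeta_j=V_0\int_{C_j}(k_V-k_*)$. The Cauchy-Schwarz inequality gives

$$\sum_j(\partial F/\partial\zeta_j)^2\le\Gamma\|k_V-k_*\|_2^2 .$$

Theorem 1 and the Poincaré inequality for product measures give Eq. (21).

(b) By (a), it suffices to study $\int k_*V$, which is a sum of independent terms. Each term is at most $CV_0|C|/\delta=o(\sqrt{\Gamma/\delta})$, so Lindeberg's theorem applies.

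Since $\|\nabla k_*\|_2\le C\delta^{-3/2}$ and $\ell,h=o(\delta)$, the covariance is $\Gamma\int k_*k_*'+o(\Gamma/\delta)$, with a continuum integral. Near the surface $dx=dS\,dp/|\nabla p|$. Substituting $p=bs$ and using dominated convergence gives Eq. (22).

(c) By Eq. (16), $\bar\omega^2$ differs from $\mathcal E(f)/\mathcal M(f)$ by $\mathcal O(\eta^2\delta^2)$. We expand this ratio along the path $\rho U$, $0\le\rho\le1$, where $U=V-\mu_1$. With a prime denoting $d/d\rho$,

$$\phi'=-G(U\phi),\qquad G'=-G(U+6\phi\phi')G .$$

Lemma 1 gives $\phi\le C_k\sigma^{1/2}(1+\sigma)^{-k}$ for every $k$. By Lemma 2 with $q=\infty$, each of the first two derivatives of $\phi$ or $G(\phi f)$ costs a factor $\eta\delta/\sigma$. Hence $\mathcal E(f)$, $\mathcal M(f)$ and $\int\phi^2$ have first derivatives $\lesssim\eta\delta$ and second derivatives $\lesssim\eta^2\delta$.

The first-order terms at $\rho=0$ are deterministic linear functionals of $U$, with $L^1$ kernels of norm $\lesssim1$, and $\langle U\rangle=-\langle\mu_1\rangle$. Applied to the fixed atom number, the expansion gives $|\langle\mu_1\rangle|\lesssim\eta^2\delta$. Applied to the ratio, it gives (c). ∎

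The variance in Eq. (22) is strictly positive for every level. If a mode vanished to order $k\ge1$ on $\partial\mathcal D$, the left side of Eq. (3) would vanish only to order $k-1$.

To first order in $V$, the variance is $\Gamma\|k_0\|_2^2$ for any delta-correlated potential. At that order Eq. (22) therefore also covers the point impurities of Ref. [6].

### C. Collective modes along the dimensional crossover

The disorder of Ref. [6] has strength $\tilde g_{imp}^2n_{imp}=\tilde g^2n(0)\tilde R/4$, with $\tilde R$ evaluated at the trap center. In our units this is $\Gamma=(\tilde R/4N)\int_{\mathcal D}p$.

**The array.** Parametrize the surface by $x_i=\sqrt2\,\hat r_i/\nu_i$, with $\hat r$ a unit vector, and define

$$\omega_{\hat r}^2=\omega_z^2\hat r_z^2+\frac m{m^*}(\omega_x^2\hat r_x^2+\omega_y^2\hat r_y^2).$$

Then $b=(\hbar\omega_{\hat r}/\mu)^{2/3}$ on the surface. Also $dS/|\nabla p|=(3|\mathcal D|/2)\,d^2\hat r/4\pi$ and $\int_{\mathcal D}p=2|\mathcal D|/5$. Let $\vartheta=|\mathcal D|\Theta$ be the squared mode amplitude at the surface divided by its average over the cloud. Equation (22) becomes

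$$\mathrm{Var}\,\frac{\delta\omega}\omega\simeq\frac{3\mathcal I}{80}\,\frac{\tilde R}N\int\frac{d^2\hat r}{4\pi}\,\vartheta(\hat r)^2\Big(\frac\mu{\hbar\omega_{\hat r}}\Big)^{2/3}. \tag{23}$$

The tunneling enters only through $m^*$, and no crossover function of $y$ appears. The reason is that the surface layer spans many tubes, even when the center of the cloud is deep in the 1D regime.

Take an axially symmetric trap with $\lambda=\sqrt{m/m^*}\,\omega_\perp/\omega_z$ and no accidental degeneracy. The axial dipole mode has $\vartheta=5\hat r_z^2$, which gives

$$\mathrm{Var}\,\frac{\delta\omega_D}{\omega_D}\simeq\frac{15\,\mathcal I}{16}\,A(\lambda)\,\frac{\tilde R}N\Big(\frac\mu{\hbar\omega_z}\Big)^{2/3},\qquad A(\lambda)=\int_0^1\frac{s^4\,ds}{[s^2+\lambda^2(1-s^2)]^{1/3}} . \tag{24}$$

For $0<\lambda\le1$, $A$ lies between $1/5$ and $3/13$. The quadrupole doublet $f\propto(x\pm iy)^2$ has $\vartheta=\frac{35}8(1-\hat r_z^2)^2$. Its variance follows from Eq. (24) on replacing $15/16$ by $735/1024$ and $s^4$ by $(1-s^2)^4$.

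In the 3D regime, Ref. [6] predicts a dipole shift of $-(5\pi^{3/2}/64)(m^*/m)\tilde R\sqrt{n(0)\tilde a^3}$. The standard deviation from Eq. (24) is larger than this whenever

$$\tilde R<\tilde R_*=\frac{768\,\mathcal IA}{5\pi^3}\Big(\frac m{m^*}\Big)^2\frac{(\mu/\hbar\omega_z)^{2/3}}{N\,n(0)\tilde a^3}. \tag{25}$$

A short correlation length is thus not sufficient for self-averaging. One also needs $\tilde R\gg\tilde R_*$.

At fixed $y$, the threshold corresponds to $\Gamma\sim\delta^8$. With cells the size of the healing length, $\ell\sim\varepsilon$, Theorem 2 reaches $\Gamma\sim\delta^{13/2+2a}$. It therefore covers both sides of the threshold.

**An isolated tube.** The modes are Legendre polynomials, with $\omega_j^2=j(j+1)\omega_z^2/2$. At both ends $\Theta_j=(2j+1)/2\sqrt2$, $\beta=1$ and $|\nabla p|=\sqrt2$. With $N$ atoms in the tube, Eq. (22) gives

$$\mathrm{Cov}\Big(\frac{\delta\omega_j}{\omega_j},\frac{\delta\omega_k}{\omega_k}\Big)\simeq\frac{\mathcal I}{48}(2j+1)(2k+1)\,\frac{\tilde R}N\Big(\frac\mu{\hbar\omega_z}\Big)^{2/3}. \tag{26}$$

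This matrix has rank one. To leading order, the random relative shift of mode $j$ is $(2j+1)X$, with a single Gaussian variable $X$ for all modes.

The 1D dipole shift of Ref. [6] is of order $\Gamma/\varepsilon$. Its ratio to the standard deviation is of order $\Gamma^{1/2}/\delta\le\eta\,\ell^{1/2}$, which vanishes throughout the range of Theorem 2.

Part (c) bounds the true mean as well. If $V_0$ is of order $\eta\delta$, the ratio of the mean shift to the standard deviation is $\lesssim\eta\sqrt{\delta/\ell}$. When this is small, $(2j+1)X$ is the entire leading shift from the clean frequency. An example is disorder of amplitude $\sim\hbar\omega_z$ correlated over a healing length, for which the ratio is $\lesssim\varepsilon^{1/6}$.

## VI. Possible experimental scenarios and conclusion

Numerical estimates require the value of $\mathcal I$. The function $P''=2Q'^2+2Q^4-2sQ^2$ is a bump of unit area. Standard values of $Q$ give $P''\approx0.02,\ 0.18,\ 0.49,\ 0.32,\ 0.02$ at $s=-2,\dots,2$. A trapezoid sum by hand then gives $\mathcal I\approx0.38$. This figure is only indicative, and no proof depends on it.

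Take $\mu=20\hbar\omega_z$. For an array with $N=10^5$, $\tilde R=1$ and $\lambda\le1$, Eq. (24) gives a dipole spread of about $0.2\%$. For a tube with $N=200$ and $\tilde R=10^{-2}$, Eq. (26) gives about $0.5\%$.

The sharpest test uses a single tube, in which the dipole and breathing frequencies are measured for several fixed disorder patterns. The relative shifts should lie on a line of slope $5/3$, with no adjustable parameter. Conversely, the combination $\delta\omega_2/\omega_2-\frac53\,\delta\omega_1/\omega_1$ removes the leading sample dependence. Our theory is linear in the oscillation amplitude, so the surface should move by less than the thickness of its layer.

The result has four limitations.

* It is a mean-field result and omits the quantum corrections of Refs. [3,4,6].
* The ensemble mean is bounded in Theorem 2(c), but its coefficient is not rederived.
* For a degenerate level we determine the root-mean-square frequency, not the splitting.
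* The range $0<y\le\varepsilon^{2/3}$, where the surface layer is no thicker than a lattice period, is not covered. Neither is disorder whose amplitude reaches the surface energy.

In summary, the frequency shift of a weakly disordered condensate contains a random surface term that ensemble-averaged hydrodynamics cannot produce. We have obtained this term for every hydrodynamic level and every sample, with a controlled error, and have found its limiting distribution. It is the leading effect of sufficiently weak disorder, both in the lattice and in an isolated tube.
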